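\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\N{\mathbb N}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\V{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{No Rearrangement of the Trigonometric System Has the\\ Square Variation of Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a uniformly bounded orthonormal system of size $N$, the square variation operator $V^2$ has $L^2$ norm at least of order $\sqrt{\ln\ln(N)}$, and independent random variables attain this order. A. Lewko and M. Lewko left open whether a rearrangement of the trigonometric system can attain it too. We prove that none can. For every ordering of the first $N$ exponentials there is a polynomial of $L^2$ norm one whose square variation is $\gg\sqrt{\ln\ln(N)\ln\ln\ln(N)}$ at every point. The same holds for the Walsh system and, outside a very small set, for every set of characters with small doubling. In contrast, when the coefficients are fixed in advance, a uniformly random permutation achieves $O(\sqrt{\ln\ln(N)})$ for every orthonormal system. This settles two further problems of Lewko and Lewko. The main tool is a quantitative cube lemma that applies simultaneously to many sets and many orderings.
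\end{abstract}

\section{Introduction}

Let $\{\phi_n\}_{n=1}^N$ be an orthonormal system (ONS) on a probability space. The square variation of a finite sequence of complex numbers is
\[
\|\{y_n\}_{n=1}^N\|_{V^2}:=\max_{\mathcal P}\Big(\sum_{I\in\mathcal P}\Big|\sum_{n\in I}y_n\Big|^2\Big)^{1/2},
\]
where $\mathcal P$ runs over the partitions of $[N]:=\{1,\dots,N\}$ into intervals. For $f=\sum a_n\phi_n$ we write
\[
\V f(x):=\|\{a_n\phi_n(x)\}_{n=1}^N\|_{V^2}.
\]
For an infinite series we take the supremum over $N$. This operator dominates the maximal partial sum operator, and it depends on the order in which the system is listed.

Consider the exponentials $\{e^{2\pi inx}\}_{n=1}^N$ on $\T=\mathbb R/\mathbb Z$. Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW} strengthened Carleson's theorem by bounding the $r$-variation of the partial sums for each $r>2$. At $r=2$ the operator norm in the usual ordering has order $\sqrt{\ln(N)}$; see \cite{OSTTW} and \cite[Corollary 4]{LL}. Independent random variables do much better, and no bounded system does better than they do.

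\begin{theorem}[Lewko and Lewko {\cite[Theorems 6 and 9]{LL}}]\label{known}
Let $N$ be large. Every ONS of size $N$ that is uniformly bounded by $A$ has a nonzero $f$ in its span with $\|\V f\|_{L^2}\gg_A\sqrt{\ln\ln(N)}\,\|f\|_{L^2}$. On the other hand, independent uniform signs $\epsilon_n$ satisfy
\begin{equation}\label{signs}
\E\,\|\{\epsilon_na_n\}_{n=1}^N\|_{V^2}^2\ll\ln\ln(N)\sum_{n=1}^N|a_n|^2 .
\end{equation}
\end{theorem}

The main problem raised in \cite{LL} is how far a rearrangement can move the trigonometric system from $\sqrt{\ln(N)}$ towards $\sqrt{\ln\ln(N)}$. The discussion after Question 11 there leaves open the possibility of going all the way, and two results pointed in that direction. The order $\sqrt{\ln\ln(N)}$ is attained if the permutation may depend on $f$ \cite[Theorem 7]{LL}. It is also attained, for all $f$ at once, by a suitable orthonormal basis of the same space of trigonometric polynomials \cite{LLspan}. For a single permutation, the upper bound $O_\epsilon(\ln^{9/22+\epsilon}(N))$ was proved in \cite{LLre}. To our knowledge, Theorem \ref{known} has remained the best lower bound valid for all permutations.

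We show that the order $\sqrt{\ln\ln(N)}$ cannot be reached. Put
\[
\Psi(N):=\ln\ln(N)\,\ln\ln\ln(N).
\]

\begin{theorem}\label{trig}
There is an absolute constant $c_0>0$ with the following property. For all sufficiently large $N$ and every ordering of $\{e^{2\pi inx}\}_{n=1}^N$, there is an $f$ in the span of the system such that $\|f\|_{L^2}=1$ and
\[
\V f(x)\ge c_0\sqrt{\Psi(N)}\qquad\text{for every }x\in\T .
\]
\end{theorem}

As the bound is pointwise, it also excludes weak type estimates of order $\sqrt{\ln\ln(N)}$. The proof uses only that the set of frequencies has a small sumset.

\begin{theorem}\label{general}
Let $0<\delta\le1/2$ and let $N$ be sufficiently large in terms of $\delta$. Let $\Lambda$ be a set of $N$ characters of a compact abelian group $G$ such that
\[
|\Lambda+\Lambda|\le N\exp(\ln^{1-\delta}(N)).
\]
Then for every ordering of $\Lambda$ there is an $f$ in its span such that $\|f\|_{L^2}=1$ and
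\[
\V f(x)\gg\sqrt{\delta\,\Psi(N)}
\]
outside a set of Haar measure at most $\exp(-\ln^2(N))$. The implied constant is absolute.
\end{theorem}

This covers all the characters of a finite abelian group, and so the Walsh functions and the Dirichlet characters. In that case the exceptional set is empty, since its measure is less than $1/N$. It also covers any $N$ of the first $N\ln^A(N)$ exponentials, with $A$ fixed, so discarding most of the frequencies does not help. Some additive hypothesis is needed, because the Rademacher functions are characters and satisfy \eqref{signs} in every ordering.

For infinite series, we find that $\ln\ln(n)$ is not a Weyl multiplier for the square variation in any ordering.

\begin{corollary}\label{weyl}
Let $\pi$ be a permutation of $\N$, and let $\omega(n)\ge1$ satisfy $\omega(n)=o(\Psi(n))$. There are coefficients with $\sum|a_n|^2\omega(n)<\infty$ such that the series $\sum_n a_{\pi(n)}e^{2\pi i\pi(n)x}$ has infinite square variation at every $x\in\T$.
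\end{corollary}

The picture changes when the coefficients are given first. Theorem 7 of \cite{LL} treats systems with $|\phi_n|\equiv1$, using a restricted class of permutations. The authors ask whether the restriction is necessary and whether more general systems can be treated. A short symmetrization argument removes both limitations.

\begin{theorem}\label{random}
Let $\{\phi_n\}_{n=1}^N$ be any ONS, with $N$ large, and let $\pi$ be a uniformly random permutation of $[N]$. For all complex $a_1,\dots,a_N$,
\[
\E\int\|\{a_{\pi(n)}\phi_{\pi(n)}(x)\}_{n=1}^N\|_{V^2}^2\,dx\ll\ln\ln(N)\sum_{n=1}^N|a_n|^2 .
\]
\end{theorem}

This is the square variation form of Garsia's theorem \cite{Garsia}. Garsia conjectured that, for the maximal operator, one permutation serves all coefficients with the same bound. M. Lewko \cite{Lewko} recently disproved this with specially constructed systems. Theorems \ref{trig} and \ref{random} show that the square variation analogue of the conjecture fails for the trigonometric system itself.

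We now describe the proof of Theorem \ref{general}. Two mechanisms are known to make $\V f$ large. A random walk of length $M$ gains a factor $\ln\ln(M)$ in $\|\V f\|_{L^2}^2$, by work of Qian \cite{Qian}. A Dirichlet kernel of length $2^d$ gains a factor $d$ \cite{OSTTW}, and this example needs only a lexicographically ordered additive cube of dimension $d$. That every ordering contains such cubes, for $N$ large in terms of $d$, was proved by Bourgain \cite[Lemma 2.31]{Bour} for the Walsh system and by Bukh and Sevekari \cite{BS} for combinatorial cubes. Szemer\'edi's cube lemma, which is also behind the quantitative bounds in \cite{Lewko}, reaches dimension $d\asymp\ln\ln(N)$. At that dimension the two mechanisms give the same bound.

We make the two gains multiply, by inserting a random walk after each coordinate of the cube. This requires a cube direction that is shared by all the steps of the walks nearby. We can find a common direction for only a small power of $\ln(N)$ sets, so fresh directions are chosen every few coordinates. We then use $d\asymp\ln\ln(N)$ and $\ln\ln(M)\asymp\ln\ln\ln(N)$.

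We do not determine the exact order of growth for the best rearrangement. It is asked in \cite{Lewko} whether $O(\ln\ln(N))$ can be achieved, and Theorem \ref{trig} suggests the complementary problem.

\begin{question}
Is the $L^2$ norm of the square variation operator $\gg\ln\ln(N)$ for every ordering of the first $N$ exponentials?
\end{question}

\section{Notation and General Remarks}

We write $X\ll Y$ when $X$ is at most an absolute constant times $Y$. Subscripts indicate parameters on which the constant may depend. Haar measure has total mass one. The dual group $\Gamma$ of $G$ is written additively, and $\chi_\xi$ is the character corresponding to $\xi\in\Gamma$.

In Sections \ref{sec:cubes} and \ref{sec:lower}, $\Lambda\subseteq\Gamma$ is a linearly ordered set of $N\ge2$ elements, and $\V$ refers to this order. Two subsets of $\Lambda$ are \emph{separated} if every element of one strictly precedes every element of the other. For $C\subseteq\Gamma$, two sets $A,A'$ are \emph{$C$-separated} if $A+c$ and $A'+c$ are separated subsets of $\Lambda$ for each $c\in C$. Which of the two comes first may depend on $c$.

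The square variation is a norm. It is at most the $\ell^1$ norm, and it is unchanged by inserting zeros. Suppose that $f=f_1+\dots+f_K$, where the spectra of the $f_i$ are pairwise separated and are listed in increasing order. Directly from the definition,
\begin{equation}\label{add}
\V f(x)^2\ge\sum_{i=1}^K\V f_i(x)^2
\end{equation}
and
\begin{equation}\label{group}
\V f(x)\ge\|\{f_i(x)\}_{i=1}^K\|_{V^2}.
\end{equation}

For a nonempty finite $A\subseteq\Gamma$ and $\beta>0$, the set of popular differences is
\[
\Sym_\beta(A):=\{b\in\Gamma:\ |A\cap(A+b)|\ge\beta|A|\}.
\]
Since $\sum_b|A\cap(A+b)|=|A|^2$, we have
\begin{equation}\label{symsize}
|A|\ge\beta\,|\Sym_\beta(A)|.
\end{equation}

\section{Cubes in Ordered Sets}\label{sec:cubes}

In this section we develop two operations on a family of sets that have many popular differences in common. Each operation replaces $\beta$ by a fixed power of $\beta$. It is essential that this power does not depend on the number of sets or on the number of orderings, since we will iterate on the order of $\ln\ln(N)$ times.

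The first lemma is a simultaneous version of a standard consequence of dependent random choice (see \cite{FS}).

\begin{lemma}\label{intersect}
Let $B,X_1,\dots,X_K$ be nonempty finite sets and let $\alpha>0$. For $i\in[K]$ and $b\in B$, let $S_i^b\subseteq X_i$ satisfy $|S_i^b|\ge\alpha|X_i|$. Then there are $b_0\in B$ and $B'\subseteq B$ such that $|B'|\ge\frac12\alpha^K|B|$ and
\[
|S_i^b\cap S_i^{b_0}|\ge\frac{\alpha^2}{2K}|X_i|\qquad\text{for all }b\in B',\ i\in[K].
\]
\end{lemma}

\begin{proof}
Give $X_i$ the uniform probability measure, and let $\varphi_i^b$ be the multiple of the indicator of $S_i^b$ that has mean one. Define
\[
\rho_i(b,b'):=\langle\varphi_i^b,\varphi_i^{b'}\rangle=\frac{|X_i|\,|S_i^b\cap S_i^{b'}|}{|S_i^b|\,|S_i^{b'}|}\in[0,\alpha^{-1}].
\]
The matrix $\rho_i$ is positive semidefinite. So is the matrix with entries $\rho_i(b,b')-1=\langle\varphi_i^b-1,\varphi_i^{b'}-1\rangle$. An entrywise product of positive semidefinite matrices is positive semidefinite, and hence the sum of its entries is nonnegative. It follows that deleting a factor from an entrywise product of the $\rho_i$ cannot increase the sum of the entries. Thus, for each $i$,
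\[
W:=\sum_{b,b'}\prod_{j}\rho_j(b,b')\ \ge\ \sum_{b,b'}\prod_{j\ne i}\rho_j(b,b')\ \ge\ |B|^2 .
\]
In particular, the pairs with $\rho_i(b,b')<1/(2K)$ contribute at most $W/(2K)$ to $W$. The pairs with $\rho_i(b,b')\ge1/(2K)$ for every $i$ therefore contribute at least $|B|^2/2$. Each contributes at most $\alpha^{-K}$, so there are at least $\frac12\alpha^K|B|^2$ of them. Let $b_0$ be their most frequent second coordinate, and let $B'$ be the set of its partners.
\end{proof}

In the next two lemmas we are given a set $C\subseteq\Gamma$, nonempty sets $A_1,\dots,A_K\subseteq\Gamma$, and a set $B$, such that
\begin{equation}\label{setup}
1\le|C|\le r,\qquad A_i+C\subseteq\Lambda,\qquad B\subseteq\bigcap_{i=1}^K\Sym_\beta(A_i).
\end{equation}
The first operation produces one cube direction for all the sets at once.

\begin{lemma}\label{double}
Assume \eqref{setup}, and put $\ell:=\lceil\log_2N\rceil$. Suppose that $\beta\le\min\{\ell^{-r},1/(4K)\}$ and $|B|\ge2$. Then there are $h\in\Gamma$ and nonempty sets $A_i'$ such that $A_i'$ and $A_i'+h$ are $C$-separated subsets of $A_i$ for each $i$, and
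\[
\Big|\bigcap_{i=1}^K\Sym_{\beta^{11}}(A_i')\Big|\ge\beta^{21K}|B|.
\]
\end{lemma}

\begin{proof}
Number the elements of $\Lambda$ in order, starting from $0$. A \emph{block of level $k$} consists of the elements whose numbers lie in $[j2^k,(j+1)2^k)$ for some integer $j$. For distinct $\xi,\xi'\in\Lambda$, let $k(\xi,\xi')\in[\ell]$ be the least level of a block containing both. They lie in opposite halves of that block.

For $b\in B\setminus\{0\}$ and $a\in A_i\cap(A_i+b)$, define the \emph{type} of $(a,b)$ to be the vector
\[
\big(k(a+c,\,a-b+c)\big)_{c\in C}.
\]
There are at most $\ell^r\le\beta^{-1}$ types. For each $i$ and $b$, choose a most frequent type, and let $H_i^b$ be the set of those $a$ which have it. Then $|H_i^b|\ge\beta^2|A_i|$. By the pigeonhole principle there is $B_1\subseteq B\setminus\{0\}$, with $|B_1|\ge\frac12\beta^K|B|$, on which the $K$ chosen types do not depend on $b$. Denote them by $(k_{i,c})_{c\in C}$.

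Apply Lemma \ref{intersect} to the sets $H_i^b\subseteq A_i$, $b\in B_1$. We obtain $b_1\in B_1$ and $B_2\subseteq B_1$, with $|B_2|\ge\frac12\beta^{2K}|B_1|$, such that $H_i:=H_i^{b_1}$ satisfies
\[
|H_i^b\cap H_i|\ge\beta^5|A_i|\qquad(b\in B_2,\ i\in[K]).
\]
Set $h:=-b_1$. Partition $H_i$ into \emph{cells}, placing $a$ and $a'$ in the same cell when $a+c$ and $a'+c$ lie in the same block of level $k_{i,c}-1$ for every $c\in C$. If $P$ is a cell, then $P$ and $P+h$ are subsets of $A_i$. Moreover, $P+c$ lies in one half of a block of level $k_{i,c}$, and $P+h+c$ lies in the other half. So $P$ and $P+h$ are $C$-separated. It remains to choose cells that share many popular differences.

Apply Lemma \ref{intersect} again, now to $S_i^b:=(H_i^b\cap H_i)-b\subseteq A_i$, $b\in B_2$. This gives $b_2\in B_2$ and $B_3\subseteq B_2$, with $|B_3|\ge\frac12\beta^{5K}|B_2|$, such that
\[
|S_i^b\cap S_i^{b_2}|\ge2\beta^{11}|A_i|\qquad(b\in B_3,\ i\in[K]).
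\]
Let $t$ belong to this intersection. Then $t+b$ and $t+b_2$ belong to $H_i$, and for each $c\in C$,
\[
k(t+b+c,\,t+c)=k(t+b_2+c,\,t+c)=k_{i,c}.
\]
Consider the block of level $k_{i,c}$ that contains $t+c$. Both $t+b+c$ and $t+b_2+c$ lie in the half of it that does not contain $t+c$. Hence $t+b$ and $t+b_2$ lie in the same cell. Summing over the cells $P$ of $H_i$, we conclude that
\begin{equation}\label{cells}
\sum_P|P\cap(P+g)|\ge2\beta^{11}\sum_P|P|\qquad\text{for every }g\in B_3-b_2 .
\end{equation}

Let $B^*$ be any nonempty subset of $B_3-b_2$. By \eqref{cells}, there is a cell $P$ of $H_i$ for which $|P\cap(P+g)|/|P|$ has average at least $2\beta^{11}$ over $g\in B^*$. This ratio is at most one, so $|B^*\cap\Sym_{\beta^{11}}(P)|\ge\beta^{11}|B^*|$. Start with $B^*=B_3-b_2$. For $i=1,\dots,K$ in turn, let $A_i'$ be such a cell and replace $B^*$ by this intersection. The final set has size at least
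\[
\beta^{11K}|B_3|\ge\tfrac18\beta^{19K}|B|\ge\beta^{21K}|B|.\qedhere
\]
\end{proof}

The second operation produces the sets that will carry the steps of a random walk. They need not be translates of one another, and this is why we can obtain many of them at little cost in $\beta$.

\begin{lemma}\label{branch}
Assume \eqref{setup}, and let $M\ge2$ be an integer. Suppose that $\beta\le\min\{(2M)^{-r},1/(2KM)\}$ and $|B|\ge\beta^{-3}$. Then each $A_i$ has nonempty, pairwise $C$-separated subsets $A_{i,1},\dots,A_{i,M}$ such that
\[
\Big|\bigcap_{i,m}\Sym_{\beta^5}(A_{i,m})\Big|\ge\beta^{9KMr}|B|.
\]
\end{lemma}

\begin{proof}
By \eqref{symsize}, $|A_i|\ge\beta^{-2}$. For $c\in C$, order $A_i$ according to the position of $a+c$ in $\Lambda$. Cut it into consecutive pieces of size $\lfloor\beta^2|A_i|\rfloor$, allowing the last piece to be shorter. There are at most $2\beta^{-2}+1\le\beta^{-3}$ pieces. Call a union of consecutive pieces a \emph{$c$-segment}. There are at most $\beta^{-6}$ of these.

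Suppose that $H_1,\dots,H_M\subseteq A_i$ each have size at least $2M\beta^2|A_i|$. We claim that there are disjoint $c$-segments $J_1,\dots,J_M$ with
\begin{equation}\label{knife}
|H_m\cap J_m|\ge|H_m|/(2M).
\end{equation}
This is the moving knife argument of \cite{DS}. Add pieces from left to right until the current segment satisfies \eqref{knife} for some index $m$ that has not yet been served. Assign the segment to that index and begin a new one. A single piece contains at most a fraction $1/(2M)$ of any $H_{m'}$, so each assigned segment uses at most a fraction $1/M$ of every set still unserved. The process therefore serves all $M$ indices.

Fix $i$ and $b\in B$, and start with $H_1=\dots=H_M=A_i\cap(A_i+b)$. Apply the claim for each $c\in C$ in turn, replacing $H_m$ by $H_m\cap J_m$ each time. The size hypothesis holds at each application, since $(2M)^{-(r-1)}\beta\ge2M\beta^2$. Let $A_{i,m}$ be the intersection of the segments assigned to $m$. These sets are pairwise $C$-separated, and
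\[
|A_{i,m}\cap(A_i+b)|\ge(2M)^{-r}\beta|A_i|\ge\beta^2|A_i|.
\]
They depend on $b$, but the whole family $(A_{i,m})_{i,m}$ takes at most $\beta^{-6KMr}$ values. It is therefore constant on some $B_1\subseteq B$ with $|B_1|\ge\beta^{6KMr}|B|$. We fix this value.

Finally, apply Lemma \ref{intersect} to the $KM$ families $(A_{i,m}-b)\cap A_i\subseteq A_i$, $b\in B_1$. We get $b_1\in B_1$ and $B_2\subseteq B_1$, with $|B_2|\ge\frac12\beta^{2KM}|B_1|\ge\beta^{9KMr}|B|$, such that
\[
|(A_{i,m}-b)\cap(A_{i,m}-b_1)|\ge\beta^5|A_i|\ge\beta^5|A_{i,m}|\qquad(b\in B_2).
\]
Thus $B_2-b_1\subseteq\Sym_{\beta^5}(A_{i,m})$ for all $i$ and $m$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove Theorems \ref{trig} and \ref{general} and Corollary \ref{weyl}.

\subsection{Two probabilistic estimates}

We use the following consequence of Qian's theorem \cite[Theorem 2.1]{Qian}; see \cite{LLexact} for the exact asymptotic. For independent uniform signs and all sufficiently large $M$,
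\begin{equation}\label{qian}
\E\,\|\{\epsilon_m\}_{m=1}^M\|_{V^2}^2\gg M\ln\ln(M).
\end{equation}

\begin{lemma}\label{walk}
There is an absolute constant $c_1>0$ such that the following holds for all sufficiently large $M$. If $Z_1,\dots,Z_M$ are independent copies of a rotation invariant complex random variable $Z$ with $\E|Z|^2=1$ and $\E|Z|^4\le3$, then
\[
\E\,\|\{Z_m\}_{m=1}^M\|_{V^2}^2\ge c_1M\ln\ln(M).
\]
\end{lemma}

\begin{proof}
Taking real parts does not increase the square variation. The variables $X_m:=\operatorname{Re}Z_m$ are symmetric, so we may replace them by $\epsilon_m|X_m|$ with independent signs. H\"older's inequality gives $(\E|X_m|)^2\ge(\E X_m^2)^3/\E X_m^4\ge1/24$. By Jensen's inequality in the variables $|X_m|$, the expectation in question is at least $1/24$ times the left side of \eqref{qian}.
\end{proof}

The second estimate plays the role of the Dirichlet kernel example. Its proof is the usual stopping time argument for the reverse maximal inequality, as in \cite{Gundy}.

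\begin{lemma}\label{riesz}
Let $\zeta_1,\dots,\zeta_w$ be independent and uniform on the unit circle, and put
\[
R_j:=\prod_{i=j+1}^w\frac{|1+\zeta_i|^2}{2},\qquad R^*:=\max_{1\le j\le w-1}R_j .
\]
If $w$ is sufficiently large, then $\E\max\{y,R^*\}\ge y+w/32$ for all $0\le y\le e^{w/8}$.
\end{lemma}

\begin{proof}
The sequence $Q_k:=R_{w-k}$, $0\le k\le w-1$, is a nonnegative martingale with $Q_0=1$ and $Q_{k+1}\le2Q_k$. Under the probability measure $Q_{w-1}\,d\PP$, the variable $\ln Q_{w-1}$ is a sum of $w-1$ independent, identically distributed, integrable terms. Their mean is
\[
\frac1{2\pi}\int_0^{2\pi}(1+\cos\theta)\ln(1+\cos\theta)\,d\theta=1-\ln2>\frac14 .
\]
By the law of large numbers, $\E[Q_{w-1}1_{\{Q_{w-1}>e^{w/4}\}}]\ge1/2$ for large $w$.

Let $1\le t\le e^{w/4}$. On the event $\{R^*>t\}$, let $\sigma$ be the first $k$ with $Q_k>t$. Then $Q_\sigma\le2t$, and optional stopping gives
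\[
2t\,\PP[R^*>t]\ge\E[Q_\sigma1_{\{R^*>t\}}]=\E[Q_{w-1}1_{\{R^*>t\}}]\ge\frac12 .
\]
Consequently,
\[
\E\max\{y,R^*\}=y+\int_y^\infty\PP[R^*>t]\,dt\ge y+\int_{e^{w/8}}^{e^{w/4}}\frac{dt}{4t}=y+\frac w{32}.\qedhere
\]
\end{proof}

\subsection{Choice of parameters}

From now on, $0<\delta\le1/2$ and $N$ is large in terms of $\delta$. Set
\[
L:=\ln\ln(N),\qquad w:=\lceil L^{1/3}\rceil,\qquad M:=\lceil e^{\sqrt L}\rceil,\qquad D:=\Big\lfloor\frac{\delta L}{10w}\Big\rfloor,\qquad d:=Dw .
\]
Then
\begin{equation}\label{params}
\frac{\delta L}{20}\le d\le\frac{\delta L}{10},\qquad M^w=(\ln N)^{o(1)},\qquad 3\Big(\frac32\Big)^w\le M,\qquad d\le e^{w/8}.
\end{equation}
Let $r:=2^d$ and $p:=120\,rM^w$. For $0\le s\le d$ define $\beta_s$ and $\nu_s$ by
\[
\beta_0:=\exp(-2\ln^{1-\delta}(N)),\qquad\beta_{s+1}:=\beta_s^{55},\qquad\nu_0:=\sqrt N,\qquad\nu_{s+1}:=\beta_s^{\,p}\,\nu_s .
\]
Since $r\le\ln^{1/20}(N)$ and $\ln(1/\beta_0)\ge\sqrt{\ln(N)}$, we have
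\begin{equation}\label{small}
\beta_s\le\beta_0\le\min\{\ell^{-r},\ (2M)^{-r},\ 1/(4M^w)\}.
\end{equation}
Also $110^d\le\ln^{\delta/2}(N)$, and so
\[
\ln(\nu_0/\nu_d)\le240\,M^w\,110^d\ln^{1-\delta}(N)=o(\ln(N)).
\]
In particular $\nu_s\ge2$ for all $s\le d$.

We call $(C;A_1,\dots,A_K)$ \emph{admissible at stage $s$} if $1\le|C|\le2^s$, the $A_i$ are nonempty, $A_i+C\subseteq\Lambda$ for each $i$, and
\[
\Big|\bigcap_{i=1}^K\Sym_{\beta_s}(A_i)\Big|\ge\nu_s .
\]
Discarding some of the $A_i$ preserves admissibility.

\begin{lemma}\label{step}
Let $(C;A_1,\dots,A_K)$ be admissible at stage $s<d$, with $K\le M^{w-1}$. There are $h\in\Gamma$ and sets $A_i'$ and $A_{i,m}$ such that, with $C':=C\cup(C+h)$:
\begin{enumerate}
\item[(i)] $A_i'$ and $A_i'+h$ are $C$-separated subsets of $A_i$;
\item[(ii)] $A_{i,1},\dots,A_{i,M}$ are pairwise $C'$-separated subsets of $A_i'$;
\item[(iii)] $(C';(A_{i,m})_{i,m})$ is admissible at stage $s+1$.
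\end{enumerate}
\end{lemma}

\begin{proof}
The smallness hypotheses of Lemmas \ref{double} and \ref{branch} follow from \eqref{small}. Lemma \ref{double} gives (i), together with at least $\beta_s^{21K}\nu_s$ elements common to the sets $\Sym_{\beta_s^{11}}(A_i')$. This number is at least $\beta_s^{-33}$, because $\nu_s\ge\beta_s^{-p}$. Since $A_i'+C'\subseteq\Lambda$, we may apply Lemma \ref{branch} to the $A_i'$, with $C'$ and $\beta=\beta_s^{11}$. This gives (ii). It also gives (iii), since $21K+99KMr\le p$.
\end{proof}

\subsection{The random polynomials}

We first define the laws that the values of our polynomials will have. Let $Y_0$ be uniform on the unit circle, and let
\begin{equation}\label{law}
Y_q:=\prod_{j=1}^w\frac{1+\zeta_j}{\sqrt2}\cdot M^{-w/2}\sum_{u\in[M]^w}Y_{q-1}^{(u)} .
\end{equation}
Here the $\zeta_j$ are uniform on the unit circle, the $Y_{q-1}^{(u)}$ are copies of $Y_{q-1}$, and all of these are independent. Each $Y_q$ is rotation invariant, and $\E|Y_q|^2=1$. If $\E|Y_q|^4\le M$ and $K\ge M$, then $K$ independent copies satisfy
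\begin{equation}\label{fourth}
\E\Big|K^{-1/2}\sum_{i=1}^KY_q^{(i)}\Big|^4=2\Big(1-\frac1K\Big)+\frac{\E|Y_q|^4}{K}\le3 .
\end{equation}
Since $\E|1+\zeta_j|^4=6$, it follows that $\E|Y_{q+1}|^4\le3(3/2)^w\le M$. By induction, \eqref{fourth} holds for all $q$ and all $K\ge M$.

Let $\lambda:=c_1\ln\ln(M)$, with $c_1$ as in Lemma \ref{walk}.

\begin{proposition}\label{construct}
Let $0\le q\le D$, and let $(C;A)$ be admissible at stage $d-qw$. There are a set $S\subseteq A$ of size $(2M)^{qw}$ and random coefficients $\eta_\xi$ of modulus one such that
\[
f:=|S|^{-1/2}\sum_{\xi\in S}\eta_\xi\chi_\xi
\]
has the following properties. For each $x\in G$, the value $f(x)$ has the law of $Y_q$, and
\[
\E\,\V(\chi_cf)(x)^2\ge\frac{\lambda qw}{32}\qquad\text{for every }c\in C.
\]
\end{proposition}

\begin{proof}
We use induction on $q$. For $q=0$, take any one frequency of $A$, with a coefficient uniform on the unit circle.

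Let $q\ge1$. Starting from $A_\emptyset:=A$, apply Lemma \ref{step} $w$ times, each time to the whole family produced by the previous application. We obtain $h_1,\dots,h_w$, sets $A_u$ indexed by the words $u\in[M]^j$ with $0\le j\le w$, and intermediate sets $A_u'$ indexed by the words of length less than $w$. For $\varepsilon\in\{0,1\}^j$ write $\varepsilon\cdot h:=\sum_{i\le j}\varepsilon_ih_i$. After $j$ applications the set of shifts is
\[
C_j=\{c+\varepsilon\cdot h:\ c\in C,\ \varepsilon\in\{0,1\}^j\}.
\]
For $u\in[M]^w$, the pair $(C_w;A_u)$ is admissible at stage $d-(q-1)w$. Let $f_u$ be the random polynomial given by the inductive hypothesis, and let $z_1,\dots,z_w$ be uniform on the unit circle. We take all the $f_u$ and $z_j$ to be independent, and define
\[
f:=\prod_{j=1}^w\frac{1+z_j\chi_{h_j}}{\sqrt2}\cdot M^{-w/2}\sum_{u\in[M]^w}f_u .
\]

Fix $c\in C$. To locate the frequencies of $\chi_cf$ in the ordering, define for $\varepsilon\in\{0,1\}^j$
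\begin{align*}
U(\varepsilon,v)&:=A_v+c+\varepsilon\cdot h&&(v\in[M]^j),\\
U'(\varepsilon,v)&:=A_v'+c+\varepsilon\cdot h&&(v\in[M]^{j-1}).
\end{align*}
These sets form a tree. By Lemma \ref{step}(i), $U(\varepsilon,v)$ contains the separated sets $U'(\varepsilon0,v)$ and $U'(\varepsilon1,v)$. By Lemma \ref{step}(ii), $U'(\varepsilon,v)$ contains the pairwise separated sets $U(\varepsilon,vm)$, $m\in[M]$. Hence the sets in any one generation are pairwise separated.

Expanding the product writes $\chi_cf$ as the sum of the polynomials
\begin{equation}\label{leaf}
(2M)^{-w/2}\Big(\prod_{j=1}^wz_j^{\varepsilon_j}\Big)\chi_{c+\varepsilon\cdot h}\,f_u,\qquad\varepsilon\in\{0,1\}^w,\ u\in[M]^w .
\end{equation}
The spectrum of \eqref{leaf} lies in the leaf $U(\varepsilon,u)$. The leaves are disjoint, so $f$ has the stated form. Now fix $x\in G$. The variables $\zeta_j:=z_j\chi_{h_j}(x)$ are independent, uniform on the unit circle, and independent of the $f_u$. Comparing with \eqref{law}, we see that $f(x)$ has the law of $Y_q$.

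Let $F$ be the conditional expectation of $\V(\chi_cf)(x)^2$ given $z_1,\dots,z_w$. We bound $F$ from below in two ways. First, apply \eqref{add} to the $(2M)^w$ polynomials \eqref{leaf}. Since $c+\varepsilon\cdot h\in C_w$, the inductive hypothesis gives
\begin{equation}\label{old}
F\ge\frac{\lambda(q-1)w}{32}.
\end{equation}

Second, fix $1\le j\le w-1$. For $\varepsilon\in\{0,1\}^j$, $v\in[M]^{j-1}$ and $m\in[M]$, the part of $\chi_cf$ with spectrum in $U(\varepsilon,vm)$ takes at $x$ the value
\[
\bigg[\chi_c(x)\prod_{i\le j}\zeta_i^{\varepsilon_i}\cdot(2M)^{-j/2}\prod_{i>j}\frac{1+\zeta_i}{\sqrt2}\bigg]Z_{vm},
\qquad Z_{vm}:=M^{-(w-j)/2}\sum_{v'\in[M]^{w-j}}f_{vmv'}(x).
\]
The factor in brackets does not depend on $m$. Its squared modulus is $(2M)^{-j}R_j$, with $R_j$ as in Lemma \ref{riesz}. Apply \eqref{add} to the parts of $\chi_cf$ in the sets $U'(\varepsilon,v)$, and then apply \eqref{group} inside each of these sets. This gives
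\[
\V(\chi_cf)(x)^2\ge(2M)^{-j}R_j\sum_{\varepsilon\in\{0,1\}^j}\ \sum_{v\in[M]^{j-1}}\|\{Z_{vm}\}_m\|_{V^2}^2 ,
\]
where in each term the indices $m$ are listed in the order of the sets $U(\varepsilon,vm)$. That order is not random. The $Z_{vm}$ are independent and identically distributed, and they are independent of $z_1,\dots,z_w$. As $j<w$, they satisfy the hypotheses of Lemma \ref{walk}, by \eqref{fourth}. Therefore
\begin{equation}\label{new}
F\ge(2M)^{-j}R_j\cdot2^jM^{j-1}\cdot\lambda M=\lambda R_j .
\end{equation}

By \eqref{params}, we may use Lemma \ref{riesz} with $y=(q-1)w/32$. Together with \eqref{old} and \eqref{new}, it yields
\[
\E\,\V(\chi_cf)(x)^2=\E F\ge\lambda\,\E\max\{y,R^*\}\ge\frac{\lambda qw}{32}.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{general}]
Let $J:=\lceil e^{L^2}\rceil$. Cut $\Lambda$ into $J$ intervals of the ordering, each of size at least $N/(2J)$, and let $A$ be one of them. The sum $\sum_b|A\cap(A+b)|^2$ counts the solutions of $a_1+a_2=a_3+a_4$ in $A$. By the Cauchy--Schwarz inequality,
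\[
\sum_b|A\cap(A+b)|^2\ge\frac{|A|^4}{|\Lambda+\Lambda|}\ge\frac{|A|^3}{2J\exp(\ln^{1-\delta}(N))}\ge2\beta_0|A|^3 .
\]
The terms with $b\notin\Sym_{\beta_0}(A)$ contribute at most $\beta_0|A|^3$, and every term is at most $|A|^2$. Hence $|\Sym_{\beta_0}(A)|\ge\beta_0|A|\ge\sqrt N$. Thus $(\{0\};A)$ is admissible at stage $0$.

Apply Proposition \ref{construct} with $q=D$ to each of the intervals, independently. Call the resulting polynomials $f_1,\dots,f_J$, and put $f:=J^{-1/2}\sum_if_i$. Then $\|f\|_{L^2}=1$, and \eqref{add} gives
\[
\V f(x)^2\ge\frac1J\sum_{i=1}^J\V f_i(x)^2 .
\]
For fixed $x$, the summands are independent. The $\ell^1$ bound shows that they lie in $[0,(2M)^d]\subseteq[0,e^{L^{3/2}}]$. Their means are at least
\[
\gamma:=\frac{\lambda d}{32}\gg\delta L\ln(L)=\delta\,\Psi(N),
\]
and $\gamma\ge2$ for large $N$. Hoeffding's inequality \cite{Hoeffding} states that an average of $J$ independent variables with values in $[0,H]$ falls below its mean by $t$ or more with probability at most $\exp(-2Jt^2/H^2)$. Taking $t=1$, we find that
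\[
\PP\big[\V f(x)^2<\gamma/2\big]\le\exp\big(-2e^{L^2-2L^{3/2}}\big)\le\exp(-e^{2L})=\exp(-\ln^2(N)).
\]
By Fubini's theorem, there is a realization of $f$ for which $\{x:\V f(x)^2<\gamma/2\}$ has measure at most $\exp(-\ln^2(N))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trig}]
Apply Theorem \ref{general} with $\Lambda=[N]$ and $\delta=1/2$, and write $f=\sum a_ne^{2\pi inx}$. The triangle inequality and the $\ell^1$ bound give
\[
|\V f(x)-\V f(x')|\le\sum_{n=1}^N2\pi n|a_n|\,|x-x'|\le2\pi N^{3/2}|x-x'|.
\]
Every $x\in\T$ lies within $2\exp(-\ln^2(N))$ of a point outside the exceptional set. The lower bound therefore holds everywhere, with a smaller constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
Choose large integers $N_1<N_2<\cdots$ such that $\omega(n)\le2^{-j}\Psi(N_j)$ on $I_j:=(N_j,2N_j]\cap\N$, and such that all of $I_{j+1}$ comes after all of $I_j$ in the rearranged order. This is possible because each initial segment of that order is finite. Translating the frequencies does not affect the square variation, so Theorem \ref{trig} provides $f_j$ with spectrum in $I_j$, $\|f_j\|_{L^2}=1$, and $(\V f_j)^2\ge c_0^2\Psi(N_j)$ everywhere. The coefficients of $\sum_j\Psi(N_j)^{-1/2}f_j$ satisfy $\sum|a_n|^2\omega(n)\le1$. By \eqref{add}, each $j$ contributes at least $c_0^2$ to the square of the variation at every point.
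\end{proof}

\section{Random Permutations}

In this section we prove Theorem \ref{random}. Comparing random permutations with random signs is a known route to Garsia's maximal inequality; see Chobanyan \cite{Chob}. We make the comparison by the standard symmetrization of an empirical process.

\begin{lemma}\label{perm}
For complex numbers $y_1,\dots,y_N$, with $N$ large, and a uniformly random permutation $\pi$,
\[
\E\,\|\{y_{\pi(n)}\}_{n=1}^N\|_{V^2}^2\ll\Big|\sum_{n=1}^Ny_n\Big|^2+\ln\ln(N)\sum_{n=1}^N|y_n|^2 .
\]
\end{lemma}

\begin{proof}
For a function $X$ on $[0,1]$, let $v(X)$ be the supremum of $(\sum_j|X(t_j)-X(t_{j-1})|^2)^{1/2}$ over finite increasing sequences $(t_j)$. This is a seminorm. Let $\tau_1,\dots,\tau_N$ be independent and uniform on $[0,1]$, and put $X(t):=\sum_ny_n1_{\{\tau_n\le t\}}$. The $\tau_n$ occur in a uniformly random order, so the quantity to be estimated is $\E\,v(X)^2$.

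The mean $\E X(t)=t\sum_ny_n$ satisfies $v(\E X)=|\sum_ny_n|$. Let $X'$ be an independent copy of $X$, built from times $\tau_n'$, and let $\epsilon_n$ be independent uniform signs. By Jensen's inequality and symmetry,
\begin{align*}
\E\,v(X-\E X)^2\le\E\,v(X-X')^2
&=\E\,v\Big(\sum_n\epsilon_ny_n\big(1_{\{\tau_n\le t\}}-1_{\{\tau_n'\le t\}}\big)\Big)^2\\
&\le4\,\E\,v\Big(\sum_n\epsilon_ny_n1_{\{\tau_n\le t\}}\Big)^2 .
\end{align*}
Condition on the $\tau_n$ and apply \eqref{signs} to the real and imaginary parts. The last expression is then $\ll\ln\ln(N)\sum_n|y_n|^2$, and the triangle inequality completes the proof.
\end{proof}

To deduce Theorem \ref{random}, apply Lemma \ref{perm} with $y_n=a_n\phi_n(x)$ and integrate in $x$. By orthonormality, both $|\sum_ny_n|^2$ and $\sum_n|y_n|^2$ have integral $\sum_n|a_n|^2$.

\end{document}
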